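# Sharp null asymptotics for the Bergsma–Dassios sign covariance and other degenerate U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nandy, Weihs and Drton found the limit law of the sign covariance $nt^*$ under independence. We determine how accurate that law is. For continuous marginals, the Kolmogorov error has exact order $1/n$, and the relative tail error vanishes on $[0,x_n]$ if and only if $x_n=o(\sqrt n)$. The tail result follows from a Cramér-type formula, valid for all $x=o(n)$, for every bounded degenerate U-statistic whose limit operator has a positive eigenvalue. This answers a question of Drton, Han and Shi.

## 1. Setting and results

Let $Z_1,Z_2,\dots$ be i.i.d. with law $P$, and write $U_n(g)$ for the U-statistic with kernel $g$. Let $h$ be a bounded symmetric kernel of order $m$, with Hoeffding projections $g_0,\dots,g_m$. Assume $g_0=0$ and $g_1=0$ a.s., so that
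$$T_n:=nU_n(h)=n\sum_{k=2}^m\binom mkU_n(g_k).$$
Let $A$ be the operator on $L^2(P)$ with kernel $K=\binom m2g_2$. Denote its nonzero eigenvalues by $\lambda_j$ and corresponding orthonormal eigenfunctions by $\phi_j$. Each $\phi_j$ is bounded and centred. Classically,
$$T_n\xrightarrow{d}Q=\sum_j\lambda_j(\xi_j^2-1),\qquad \xi_j\text{ i.i.d. }N(0,1).$$

The sign covariance $t^*$ is the case where $Z_i=(X_i,Y_i)$, the variables $X$ and $Y$ are independent, and $h$ is the symmetrisation of $a(x_1,\dots,x_4)a(y_1,\dots,y_4)$. Here
$$a(z)=I(z_1,z_3<z_2,z_4)+I(z_1,z_3>z_2,z_4)-I(z_1,z_2<z_3,z_4)-I(z_1,z_2>z_3,z_4).$$

### Previous results

- Nandy, Weihs and Drton [NWD] identified $Q$ for continuous or finitely supported marginals, without an error bound. In the continuous case the eigenvalues are $36/(\pi^4i^2j^2)$, $i,j\ge1$. The population version $\tau^*$ is now known to characterise independence for all bivariate laws [GH, BD].
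- The best relative-error result I know for $t^*$ is that of Drton, Han and Shi [DHS, Theorem 4.1]. They assume nonnegative summable eigenvalues and uniformly bounded eigenfunctions, and prove $\mathbb P(T_n>x)/\mathbb P(Q>x)\to1$ for $x=o(n^\theta)$. They obtain $\theta=1/3$ in finite rank and any $\theta<1/8$ for $t^*$. They ask for the optimal range.
- Cramér-type results exist for norms of sums of independent vectors [vB] and for certain kernels of order two [IL]. Logarithmic large deviation results are in [NP, BaG].
- Bentkus and Götze [BeG] proved the Kolmogorov bound $O(1/n)$ for kernels of order two with at least nine nonzero eigenvalues. Götze [G] gave bounds and expansions for higher-order von Mises functionals under smoothness conditions. For the lattice-valued, order-four statistic $t^*$, I know of no expansion with remainder $o(1/n)$ and no lower bound.

### New results

Suppose that the largest eigenvalue $\lambda$ of $A$ is positive and has multiplicity $d$. Number the eigenvalues so that $\lambda_1=\dots=\lambda_d=\lambda$. Put $\phi=(\phi_1,\dots,\phi_d)$ and $\beta_0=1/(2\lambda)$. Let $\sigma$ be the uniform probability on $S^{d-1}$, and set
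$$\Gamma(\omega)=\frac16\int(\omega\cdot\phi)^3dP+\beta_0\binom m3\int g_3\,(\omega\cdot\phi)^{\otimes3}dP^3 .$$
The last term is zero if $m=2$.

**Theorem 1.** There is a real analytic function $J(s,\omega)=-\Gamma(\omega)s^3+O(s^4)$ on some $(-s_0,s_0)\times S^{d-1}$, defined in (6), with the following property. For every $x_n=o(n)$, uniformly in $0\le x\le x_n$,
$$\frac{\mathbb P(T_n>x)}{\mathbb P(Q>x)}=(1+o(1))\int_{S^{d-1}}\exp\Big\{-nJ\Big(\sqrt{\tfrac{x}{\lambda n}},\omega\Big)\Big\}\,d\sigma(\omega).$$
If $\Gamma\not\equiv0$, the ratio tends to 1 uniformly on $[0,x_n]$ if and only if $x_n=o(n^{1/3})$. If $\Gamma\equiv0$, it does so whenever $x_n=o(n^{1/2})$.

No further condition on the spectrum or the eigenfunctions is needed.

**Theorem 2.** Let $X$ and $Y$ be independent and nonconstant.

(a) Theorem 1 applies to $nt^*$ for arbitrary marginals. Thus the range $o(n^{1/3})$ is always valid. It is optimal for two Bernoulli marginals with parameters different from $1/2$.

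(b) If both marginals are continuous and $x_n=o(n)$, then uniformly in $0\le x\le x_n$,
$$\frac{\mathbb P(nt^*>x)}{\mathbb P(Q>x)}=(1+o(1))\exp\Big\{-\frac{\pi^8}{11520}\,\frac{x^2}{n}+O\Big(\frac{x^3}{n^2}\Big)\Big\}.$$
Hence the ratio tends to 1 uniformly on $[0,x_n]$ if and only if $x_n=o(\sqrt n)$.

(c) Part (b) also holds for the U-statistics estimating Hoeffding's $D=\int(F-F_XF_Y)^2dF$ and the Blum–Kiefer–Rosenblatt functional $R=\int(F-F_XF_Y)^2dF_XdF_Y$. The constant $\pi^8/11520$ becomes $-\pi^8/48$ and $37\pi^8/240$, respectively.

**Corollary 3.** Take $n$ observations of $p$ independent continuous variables, with pairwise sign covariances $t^*_{jk}$. Suppose $p\to\infty$ and $\log p/\sqrt n\to c\in[0,\infty)$. Choose $x$ so that $\binom p2\mathbb P(Q>x)\to\nu\in(0,\infty)$. Then
$$\mathbb P\big(\max_{j<k}nt^*_{jk}\le x\big)\to\exp(-\nu e^{-9c^2/5}).$$

So the maximum test of [DHS] has its nominal asymptotic size when $\log p=o(\sqrt n)$, and this range is sharp.

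**Theorem 4.** Let $X$ and $Y$ be independent, with $X$ continuous and $Y$ nonconstant. There is a bounded function $G\not\equiv0$ such that, for every $\varepsilon>0$,
$$\sup_x\big|\mathbb P(nt^*\le x)-\mathbb P(Q\le x)-G(x)/n\big|=O(n^{-3/2+\varepsilon}).$$
In particular, the Kolmogorov distance is asymptotic to $\|G\|_\infty/n$.

Constants may depend on $h$ and $P$. We do not give a closed form for $G$.

## 2. Two known inequalities

A kernel is *canonical* if it integrates to zero in each argument. Let $g$ be canonical of order $k$. The Bernstein inequality of Arcones and Giné [AG, Proposition 2.3] gives, with constants depending only on $k$,
$$\mathbb P\big(n^{k/2}|U_n(g)|>y\big)\le C\exp\Big(-c\min\Big\{\Big(\frac y{\|g\|_2}\Big)^{2/k},\Big(\frac{y\sqrt n}{\|g\|_\infty}\Big)^{2/(k+1)}\Big\}\Big).\tag{1}$$
Consequently, for every finite $p$,
$$\|U_n(g)\|_p\le C_{p,k}\,n^{-k/2}\big(\|g\|_2+n^{-1/2}\|g\|_\infty\big).\tag{2}$$

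Next, let $\Psi$ be a sum of $n$ i.i.d. vectors in $\mathbb R^d$ that are bounded by a constant and have covariance at least $cI$. The characteristic function of a summand is at most $e^{-c|u|^2/4}$ in modulus near zero. Esseen's concentration inequality [E] therefore gives
$$\mathbb P(\Psi\in B)\le Cn^{-d/2}\quad\text{for every unit cube }B.\tag{3}$$

## 3. Proof of Theorem 1

We use Cramér's change of measure, with a separate tilt for each direction in the top eigenspace.

### 3.1 The tilted laws

For small centred $v\in L^\infty(P)$, put $P_v=(1+v)P$ and
$$\mathcal H(v)=\int\log(1+v)\,dP_v,\qquad \mathcal T(v)=\int h\,dP_v^m,\qquad \nabla\mathcal T(v)(z)=m\int h(z,\cdot)\,dP_v^{m-1}.$$
Then $\mathcal T(v)=\sum_{k\ge2}\binom mk\int g_kv^{\otimes k}dP^k$ and $\nabla\mathcal T(v)=2Av+O(\|v\|_\infty^2)$.

Let $\Pi$ be the orthogonal projection onto $\{1,\phi_1,\dots,\phi_d\}^\perp$. It is bounded on $L^\infty$; put $\mathcal X=\Pi L^\infty$. Given $(s,\omega)$, write
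$$v=s(r\,\omega\cdot\phi+w),\qquad \mathcal E=s^{-1}\{\log(1+v)-\beta\nabla\mathcal T(v)\}.$$
We solve for $(w,\beta,r)\in\mathcal X\times\mathbb R^2$ the equations
$$\Pi\mathcal E=0,\qquad\langle\mathcal E,\omega\cdot\phi\rangle=0,\qquad s^{-2}\mathcal T(v)=\lambda.$$
They extend analytically to $s=0$, where they read
$$(1-2\beta A)w=0,\qquad r(1-2\beta\lambda)=0,\qquad\lambda r^2+\langle w,Aw\rangle=\lambda.$$

At the solution $(0,\beta_0,1)$, the derivative is $\operatorname{diag}(1-A/\lambda,-2\lambda,2\lambda)$. The operator $1-A/\lambda$ is invertible on $\Pi L^2$, and hence on $\mathcal X$, because $A$ maps $L^2$ boundedly into $L^\infty$. The implicit function theorem and compactness of the sphere give a locally unique analytic solution $v=v_{s,\omega}$ for $|s|<s_0$. Uniformly in $\omega$,
$$v=s\,\omega\cdot\phi+O(s^2)\ \text{ in }L^\infty,\qquad\beta=\beta_0+O(s),\qquad\mathcal T(v)=\lambda s^2,\tag{4}$$
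$$\log(1+v)=\text{const}+\beta\nabla\mathcal T(v)+\alpha\cdot\phi,\qquad\alpha\perp\omega,\quad\alpha=O(s^2).\tag{5}$$

Define
$$J(s,\omega)=\mathcal H(v_{s,\omega})-s^2/2=(\mathcal H-\beta_0\mathcal T)(v_{s,\omega}).\tag{6}$$
Since $\mathcal H(v)=\int(v^2/2-v^3/6+v^4/12)\,dP+O(\|v\|_\infty^5)$, equation (4) gives $J=-\Gamma s^3+O(s^4)$. Uniqueness gives $J(-s,-\omega)=J(s,\omega)$.

### 3.2 A conditional limit lemma

Fix $\eta\in(0,1)$ with $\lambda_j\le(1-\eta)\lambda$ for all $j>d$, and put
$$V=-d\lambda+\sum_{j>d}\lambda_j(\xi_j^2-1).$$
A *cylinder* is a set $B=I\times\{z\in\mathbb R^{d-1}:|z|\le M\}$, where $I$ is a bounded interval and $|I|,M\ge1$. We write $|B|$ for its volume.

Let $P_n=P_{v_n}$ with $\|v_n\|_\infty\to0$, and let $\mathbb P_n,\mathbb E_n$ refer to sampling from $P_n$. Let $g_{k,n}$ be the Hoeffding projections of $h$ under $P_n$. Let $\psi_n$ be $P_n$-centred with $\|\psi_n-\phi\|_\infty\to0$. Put
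$$W_n=n\sum_{k\ge2}\binom mkU_n(g_{k,n}),\qquad\Psi=\sum_{i\le n}\psi_n(Z_i).$$

**Lemma 5.** (a) Let $0<b<\beta_0/(1-\eta)$ and $y_n=o(n)$. For large $n$, all cylinders $B$, and $0\le y\le y_n$,
$$\mathbb P_n\Big(\Psi\in B,\ W_n-\frac{\eta\lambda|\Psi|^2}{n-1}>y\Big)\le C|B|n^{-d/2}e^{-by}.$$

(b) Let $B_n$ be cylinders whose lengths and radii tend to infinity and which lie within distance $o(\sqrt n)$ of the origin. Then $\mathbb P_n(\Psi\in B_n)\sim|B_n|(2\pi n)^{-d/2}$. Conditionally on $\Psi\in B_n$, the variable $W_n$ converges in law to $V$.

*Proof.* We may assume $y_n\to\infty$. Fix $q\ge d$; if $A$ has finite rank, take $q$ to be that rank. Append the $P_n$-centred versions of $\phi_{d+1},\dots,\phi_q$ to $\psi_n$. This gives a vector $\chi_n$ whose covariance tends to the identity. Put $\zeta=(n-1)^{-1/2}\sum_i\chi_n(Z_i)$.

We have $nU_n(\chi_{n,j}^{\otimes2})=\zeta_j^2-(n-1)^{-1}\sum_i\chi_{n,j}(Z_i)^2$, and $g_{2,n}\to g_2$ in $L^\infty$. Hence
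$$W_n=\sum_{j\le q}\lambda_j(\zeta_j^2-1)+o(1)+\mathcal R_n,\qquad\mathcal R_n=\sum_{k=1}^mnU_n(r_k).\tag{7}$$
Here the $o(1)$ is deterministic, and the kernels $r_k$ are $P_n$-canonical and bounded uniformly in $n$. Moreover $\|r_1\|_\infty=O(1/n)$ and $\|r_2\|_2^2\to\sum_{j>q}\lambda_j^2$.

*The remainder.* Given $b'>0$, we claim that for $q$ large and then $n$ large,
$$\mathbb P_n(\Psi\in B,\ |\mathcal R_n|>y)\le C|B|n^{-d/2}e^{-b'y},\qquad0\le y\le y_n,\tag{8}$$
with $C$ independent of $q$ and $b'$.

Split the sample into $m+1$ nearly equal blocks. Every index set in $\mathcal R_n$ misses some block. By inclusion–exclusion, $\mathcal R_n$ is a sum of at most $m2^{m+1}$ terms $\theta n'U_{n'}(r_k)$ with $|\theta|\le1$. Each term is computed from a subsample of size $n'\asymp n$ that omits a block. Conditioning on everything outside that block, (3) supplies the factor $C|B|n^{-d/2}$.

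Now apply (1) to the subsample. Up to a constant depending on $m$, the exponent is at least

- $c_qn\min(y,y^2)$ if $k=1$;
- $y\min\{\|r_2\|_2^{-1},c_q(n/y)^{1/3}\}$ if $k=2$;
- $c_qy(n/y)^{1/3}$ if $k\ge3$.

For $q$ large and then $n$ large, each exponent is at least $b'y-1$. This proves (8).

*Part (a).* For a unit vector $e$ and $0\le t=o(\sqrt n)$, we have $\mathbb E_n\exp(te\cdot\zeta)\le\exp\{t^2(\frac12+o(1))\}$. After tilting by $\exp(te\cdot\zeta)$, the observations are still i.i.d., with $P$-density $1+o(1)$, so (3) still applies. Therefore
$$\mathbb P_n(\Psi\in B,\ e\cdot\zeta>t)\le C|B|n^{-d/2}\exp\{-t^2(\tfrac12-o(1))\}.$$
For any $\varepsilon>0$, the event in (a) implies
$$|\mathcal R_n|>\varepsilon y\qquad\text{or}\qquad(1-\eta)\lambda|\zeta|^2>(1-\varepsilon)y-C_q.$$
For the first alternative use (8) with $b'=b/\varepsilon$. For the second, take a finite set of unit vectors with $\max_e e\cdot\zeta\ge(1-\varepsilon)|\zeta|$ and apply the preceding bound. A small enough $\varepsilon$ gives (a).

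*Part (b).* We use Fourier smoothing as in Stone [S]. Write $B_n=b_n+\mathsf M_nB_0$, with $\mathsf M_n$ diagonal and $B_0$ a fixed cylinder. Let $\zeta'=(\zeta_{d+1},\dots,\zeta_q)$. Let $f$ be continuous and integrable, with compactly supported Fourier transform. For fixed $t$,
$$\frac{(2\pi)^dn^{d/2}}{\det\mathsf M_n}\,\mathbb E_n\big[f(\mathsf M_n^{-1}(\Psi-b_n))e^{it\cdot\zeta'}\big]=\int\hat f\Big(\frac{\mathsf M_nu}{\sqrt n}\Big)\,\mathbb E_ne^{iu\cdot(\Psi-b_n)/\sqrt n+it\cdot\zeta'}\,du.$$
The integrand is supported where $|u|=o(\sqrt n)$, and there it is bounded by $Ce^{-|u|^2/4}$. By the central limit theorem and dominated convergence, the integral tends to $(2\pi)^{d/2}e^{-|t|^2/2}\int f$.

The indicator of $B_0$ lies between two such functions with arbitrarily close integrals: approximate $B_0$ by finite unions of boxes and use Selberg's majorants and minorants. This gives the asymptotics of $\mathbb P_n(\Psi\in B_n)$. It also shows that, conditionally, $\zeta'$ is asymptotically standard normal. On the conditioning event, $\zeta_1,\dots,\zeta_d=o(1)$. Finally let $q\to\infty$ in (7), using (8). ∎

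### 3.3 The tail formula

By passing to subsequences, it suffices to treat bounded $x$ and $x\to\infty$. For bounded $x$, use weak convergence, continuity of the law of $Q$, and $nJ\to0$. So assume $x\to\infty$ and $s:=\sqrt{x/(\lambda n)}\to0$.

We have $Q=\lambda\chi_d^2+V$ with independent summands, and $\mathbb Ee^{bV}<\infty$ for some $b>\beta_0$. Conditioning on $V$ gives Zolotarev's formula [Z]:
$$\mathbb P(Q>x)\sim|S^{d-1}|\,e^{-ns^2/2}\,\Theta(x),\qquad\Theta(x)=(2\pi)^{-d/2}(x/\lambda)^{d/2-1}\,\mathbb Ee^{\beta_0V}.\tag{9}$$
Surface measure on $S^0$ means counting measure.

**Step 1: decomposition by direction.** Let $\Sigma=\sum_i\phi(Z_i)$, and let $\Sigma^\perp$ be its component orthogonal to $\omega$. Put
$$E_\omega=\{\omega\cdot\Sigma\ge0,\ |\Sigma^\perp|\le1/s\}.$$
Let $1/\rho$ be the surface measure of the random cap $\{\omega:E_\omega\text{ occurs}\}$. Let $c_d$ be the volume of the unit ball of $\mathbb R^{d-1}$, with $c_1=1$. Then
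$$\rho\le C(1+s|\Sigma|)^{d-1},\qquad\rho\sim(s|\Sigma|)^{d-1}/c_d\quad\text{as }s|\Sigma|\to\infty.$$
By Fubini's theorem, $\mathbb P(T_n>x)=\int p_n(\omega)\,d\omega$, where $p_n(\omega)=\mathbb E[\rho;\,E_\omega,\,T_n>x]$. In view of (6) and (9), it suffices to prove, uniformly in $\omega$, that
$$p_n(\omega)\sim e^{-n\mathcal H(v_{s,\omega})}\,\Theta(x).\tag{10}$$

We prove (10) along an arbitrary sequence $\omega=\omega_n$. Complete each $\omega_n$ to an orthonormal frame, and pass to a subsequence along which the frames converge. Lemma 5 holds for any orthonormal basis of the top eigenspace, so we may use these frames as coordinates.

**Step 2: change of measure.** Let $v=v_{s,\omega}$ and $P_n=P_v$. Put
$$\ell=\nabla\mathcal T(v)-\int\nabla\mathcal T(v)\,dP_n,\qquad L=\sum_i\ell(Z_i).$$
The Hoeffding decomposition under $P_n$ is
$$T_n=x+L+W_n.$$
Since $\int\phi\,dP_n=sr\omega$ is orthogonal to $\alpha$, equation (5) gives
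$$d\mathbb P/d\mathbb P_n=\exp\{-n\mathcal H(v)-\beta L-\alpha\cdot\Sigma^\perp\}.$$
On $E_\omega$ we have $\alpha\cdot\Sigma^\perp=O(s)$.

By (4), $\ell=2\lambda s(\omega\cdot\phi-s)+\tilde\ell$, where $\|\tilde\ell\|_\infty=O(s^2)$ and $\tilde\ell$ has mean $O(s^3)$ under both $P_n$ and $P$. Let
$$\Omega_n=\Big\{\Big|\sum_i\tilde\ell(Z_i)\Big|\le x\sqrt s\Big\}.$$
By Hoeffding's inequality, $\Omega_n^c$ has probability at most $2e^{-cns}$ under both laws. We have $\rho\le C(ns)^{d-1}$, $n\mathcal H(v)=O(x)$ and $x=o(ns)$. Hence $\Omega_n^c$ contributes negligibly to (10).

On $\Omega_n\cap E_\omega$ we have $0\le2\lambda s\,\omega\cdot\Sigma=2x+L+o(x)$. Thus
$$L\ge-(2+o(1))x,\qquad s|\Sigma|=\frac x\lambda\Big(1+\frac L{2x}+o(1)\Big).\tag{11}$$
On this event, $\tilde\rho:=c_d(x/\lambda)^{1-d}\rho$ is at most $C(1+|L|)^{d-1}$, and it tends to 1 uniformly for bounded $L$.

Define a measure on $\mathbb R^2$ by
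$$\nu_n(\cdot)=c_d^{-1}(2\pi x/\lambda)^{d/2}\,\mathbb E_n\big[\tilde\rho;\ \Omega_n\cap E_\omega,\ (L,W_n)\in\cdot\,\big].$$
Then (10) reduces to
$$\int e^{-\beta l}I(l+w>0)\,d\nu_n(l,w)\to\mathbb Ee^{\beta_0V}.\tag{12}$$

**Step 3: bounded $l$.** The vector $\Psi=(L/(2\lambda s),\Sigma^\perp)$ satisfies the hypotheses of Lemma 5. For a bounded interval $I$, the event $\{L\in I,\ |\Sigma^\perp|\le1/s\}$ says that $\Psi$ lies in a cylinder of volume $\beta_0|I|c_ds^{-d}$. Its dimensions have order $1/s$, which tends to infinity and is $o(\sqrt n)$.

For bounded $L$, the condition $\omega\cdot\Sigma\ge0$ holds automatically on $\Omega_n$. Also $\mathbb P_n(\Omega_n^c)=o(x^{-d/2})$. By Lemma 5(b), $\nu_n$ therefore converges weakly on each strip $\{|l|\le k\}$ to $\beta_0\,dl\otimes\operatorname{Law}(V)$. The limit gives no mass to $\{l+w=0\}$, and
$$\beta_0\int e^{-\beta_0l}\,\mathbb P(V>-l)\,dl=\mathbb Ee^{\beta_0V}.$$

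**Step 4: large $|l|$.** Let $k\ge1$. By (3), the strip $k\le l\le k+1$ contributes at most $Ck^{d-1}e^{-\beta k}$ to (12).

For the strip $-k-1\le l\le-k$, (11) lets us assume $k\le3x$, and it gives
$$\frac{\lambda|\Psi|^2}{n-1}=(1+o(1))\frac{L^2}{4x}+o(1)\le\frac23|L|.$$
Hence $L+W_n>0$ implies $W_n-\eta\lambda|\Psi|^2/(n-1)>(1-2\eta/3)k$. Choose $b<\beta_0/(1-\eta)$ with $b(1-2\eta/3)>\beta_0$. By Lemma 5(a), this strip contributes at most
$$Ck^{d-1}\exp\{\beta k-b(1-2\eta/3)k\}.$$
Since $\beta\to\beta_0$, both bounds are summable in $k$, uniformly for large $n$. This proves (12), and with it the tail formula.

**The ranges.** We have $nJ=O(x^{3/2}n^{-1/2})$ in general, and $nJ=O(x^2/n)$ if $\Gamma\equiv0$. This gives sufficiency. Since $\Gamma$ is odd, the ratio at $x=cn^{1/3}$ tends to $\int\cosh\{(c/\lambda)^{3/2}\Gamma\}\,d\sigma$. If $\Gamma\not\equiv0$, this exceeds 1 for every $c>0$, which gives necessity. ∎

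## 4. Proofs of Theorem 2 and Corollary 3

**Part (a).** Lemmas 3.2 and 4.1 of [NWD] show, for all marginals, that $g_0=g_1=0$ and
$$K=4k_X\otimes k_Y,\qquad k_X(x_1,x_2)=-\mathbb E\,a(x_1,x_2,X_3,X_4).\tag{13}$$
Choose $B=(-\infty,b]$ with $p=\mathbb P(X\in B)\in(0,1)$, and consider $-\mathbb E[a(X_1,\dots,X_4);X_1,X_2\in B]$.

The function $a$ changes sign when arguments 2 and 3 are exchanged, and also when arguments 1 and 4 are exchanged. So the events $\{X_3\in B\}$ and $\{X_3\notin B,X_4\in B\}$ contribute zero. On the remaining event, $a=-1$. Hence $\langle1_B,k_X1_B\rangle=p^2(1-p)^2>0$. The same argument applies to $Y$, so $\lambda>0$.

For binary data, $a(z)=(z_1-z_4)(z_3-z_2)$, so $\mathcal T(v)=4\operatorname{Cov}_{P_v}(X,Y)^2$. Thus $d=1$, the function $\phi$ is the product of the two standardised variables, and $\mathcal T(s\phi)=\lambda s^2$ exactly. It follows that $6\Gamma(1)$ is the product of the two skewnesses. This is nonzero when neither parameter is $1/2$.

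**Parts (b) and (c).** We may take $P$ uniform on $[0,1]^2$. All three statistics have bounded, degenerate, rank-based kernels. In each case $A$ has eigenfunctions $2\cos(i\pi x)\cos(j\pi y)$ with eigenvalues $\lambda/(ij)^2$. Here $\lambda=36/\pi^4$ for $t^*$, and $\lambda=1/\pi^4$ for $D$ and $R$; see [DHS, Examples 2.1–2.3], after rescaling. So $d=1$ and $\phi=2\cos(\pi x)\cos(\pi y)$.

The reflection $x\mapsto1-x$ preserves $\mathcal H$ and $\mathcal T$ and sends $\phi$ to $-\phi$. By uniqueness, $J(s,1)=J(s,-1)=J(-s,1)$. Hence $J=\kappa s^4+O(s^6)$, and it remains to compute $\kappa$. Write $v=v_{s,1}$.

*The law $P_v$ has uniform marginals.* Since $d=1$, we have $\alpha=0$ in (5). So $v$ is a critical point of $\mathcal H-\beta\mathcal T$ among centred bounded functions. The function $\nabla\mathcal T(v)$ is Lipschitz, because moving one point by $\delta$ changes the rank pattern with probability $O(\delta)$. By (5), $v$ is Lipschitz too.

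Push $P_v$ forward by $(x,y)\mapsto(x+\varepsilon u(x),y)$, where $u\in C_c^\infty(0,1)$. The density changes by $O(\varepsilon)$ in $L^\infty$, and $\mathcal T$ is unchanged. The entropy $\mathcal H$ changes by $-\int\log(1+\varepsilon u'(x))\,dP_v$. Criticality gives $\int u'(x)\,dP_v=0$ for all such $u$, so the first marginal is uniform. The same argument applies to the second.

*The fourth-order term.* Put $G_v(x,y)=\int_0^x\int_0^yv$. For continuous marginals, $\tau^*=12D+24R$; this identity goes back to Yanagimoto (see [DHS, (6.1)] and [BD]). Thus, whenever $v$ has zero marginals,
$$\mathcal T(v)=\lambda\pi^4\Big(\int G_v^2+\gamma\int G_v^2v\Big),$$
with $\gamma=1/3,\,1,\,0$ for $\tau^*,D,R$ respectively. The first term is $\langle v,Av\rangle$.

Let $\psi=2\cos(2\pi x)\cos(2\pi y)$. We have $\pi^2G_\phi=2\sin(\pi x)\sin(\pi y)$. For any $w$ with zero marginals, the double-angle formulas and integration by parts give
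$$\int\phi^2w=\pi^4\int G_\phi^2w=\tfrac12\langle w,\psi\rangle,\qquad\pi^4\int\phi\,G_\phi G_w=\tfrac18\langle w,\psi\rangle.$$
Also $\int\phi^4=9/4$. Write $v=s\phi+s^2w+O(s^3)$, where $w$ has zero marginals. Substituting in (6) gives
$$\kappa=\tfrac12\langle w,(1-A/\lambda)w\rangle-b\langle w,\psi\rangle+\tfrac3{16},\qquad b=\tfrac14+\tfrac\gamma2\big(\tfrac12+\tfrac14\big)=\frac{2+3\gamma}8.$$

Now test criticality against bounded functions that have zero marginals and are orthogonal to $\phi$. In these directions the derivative of $\mathcal T$ is $O(s^2)$, so replacing $\beta$ by $\beta_0$ costs $O(s^3)$. The terms of order $s^2$ give $(1-A/\lambda)w=b\psi$. Since $A\psi=\lambda\psi/16$, we get $\langle w,\psi\rangle=16b/15$, and so
$$\kappa=\frac3{16}-\frac{(2+3\gamma)^2}{120}.$$
This equals $9/80$, $-1/48$ and $37/240$ in the three cases. Finally, $nJ=\kappa x^2/(\lambda^2n)+O(x^3/n^2)$, which gives the stated constants. Taking $x=c\sqrt n$ shows that the range is sharp. ∎

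**Proof of Corollary 3.** By (9), $x\sim4\lambda\log p$. Theorem 2(b) gives
$$\binom p2\mathbb P(nt^*>x)\to\nu e^{-9c^2/5}.$$
The $t^*_{jk}$ are pairwise independent, and each is independent of the family with indices disjoint from $\{j,k\}$ [DHS, Proposition 2.1]. By the Chen–Stein bound [AGG, Theorem 1], the number of exceedances is within total variation distance $O(p^3\,\mathbb P(nt^*>x)^2)=O(1/p)$ of the Poisson law with the same mean. ∎

## 5. Proof of Theorem 4

We may take $X$ uniform on $[0,1]$. By (13) and the proof of [NWD, Lemma 4.3],
$$K=12\,k_0\otimes k_Y,\qquad k_0(x,x')=\tfrac12x^2+\tfrac12x'^2-\max(x,x')+\tfrac13.$$
Let $f_n$ and $f$ be the characteristic functions of $T_n=nt^*$ and $Q$.

### 5.1 High frequencies

**Lemma 6.** For $1<\gamma<3/2$ and $B>0$, we have $|f_n(u)|\le C_{\gamma,B}(1+|u|)^{-B}$ whenever $|u|\le n^\gamma$.

*Proof.* Divide $[0,1]$ into $N\le n$ equal cells. Write $X_i=\bar X_i+\theta_i/N$, where $\bar X_i$ is the midpoint of the cell containing $X_i$. Put $\bar Z_i=(\bar X_i,Y_i)$ and $\mathcal F=\sigma(\bar Z_1,\dots,\bar Z_n)$. The $\theta_i$ are i.i.d. uniform on $(-\frac12,\frac12)$ and independent of $\mathcal F$.

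*Conditional additivity.* The kernel $h$ depends on four distinct $x$-values only through their split into the lower two and the upper two. If the two middle values lie in different cells, $\mathcal F$ determines this split. Otherwise the split depends only on the $\theta_i$ in their common cell. Consequently
$$T_n=\mathbb E[T_n\mid\mathcal F]+\sum_{k=1}^N\zeta_k,$$
where, given $\mathcal F$, the $\zeta_k$ are independent and centred, and $\zeta_k$ depends only on the $\theta_i$ in cell $k$.

Put $\mathcal V=\operatorname{Var}(T_n\mid\mathcal F)$ and $\mathcal M=\sum_k\mathbb E[\zeta_k^4\mid\mathcal F]$. Symmetrisation and $\cos y\le1-y^2/2+y^4/24$ give
$$|\mathbb E[e^{iuT_n}\mid\mathcal F]|^2\le\exp(-u^2\mathcal V+u^4\mathcal M).\tag{14}$$

*Upper bound on $\mathcal M$.* Resample $\theta_i$ to obtain $Z_i'$, and let $\Delta_i$ be $T_n$ minus its resampled value. Then $\Delta_i=\sum_{k=2}^4\Delta_{i,k}$, where
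$$\Delta_{i,k}=k\binom4kU_{n-1}\big(g_k(Z_i,\cdot)-g_k(Z_i',\cdot)\big)$$
is computed from the other observations.

Given $Z_i$ and $Z_i'$, these kernels are bounded and canonical. For $k=2$ the $L^\infty$ norm is $O(1/N)$, since $k_0$ is Lipschitz. For $k=3$ the $L^2$ norm is $O(N^{-1/2})$. Indeed, that kernel is an orthogonal projection of $h(Z_i,\cdot)-h(Z_i',\cdot)$, which vanishes unless another point lies in the same cell. By (2),
$$\|\Delta_i\|_p\le C_pn^{-1/2}N^{-1},\qquad\|\Delta_{i,3}+\Delta_{i,4}\|_p\le C_pn^{-1}N^{-1/2}.\tag{15}$$

Let $n_i$ be the number of observations in the cell of $X_i$, so that $\|n_i\|_p\le C_pn/N$. Reveal the $\theta_i$ in cell $k$ one at a time. The resulting martingale differences of $\zeta_k$ are conditional expectations of the $\Delta_i$. The Burkholder, Cauchy–Schwarz and Jensen inequalities give $\mathcal M\le C\sum_in_i\mathbb E[\Delta_i^4\mid\mathcal F]$. Hence
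$$\|\mathcal M\|_p\le C_pN^{-5}.\tag{16}$$

*Lower bound on $\mathcal V$.* By the proof of Theorem 2(a), $k_Y$ has an eigenfunction $\chi$ with eigenvalue $\mu\ne0$, and $\chi$ is bounded. Put $b_j(x,y)=\sin(j\pi x)\chi(y)$ and
$$\Xi_j=Nn^{-1/2}\sum_ib_j(\bar Z_i)\,\mathbb E[\theta_iT_n\mid\mathcal F].$$
Conditional Cauchy–Schwarz gives $|\Xi_j|\le CN\mathcal V^{1/2}$.

Since $\mathbb E[\theta_iT_n\mid\mathcal F]=\mathbb E[\theta_i\Delta_i\mid\mathcal F]$, (15) shows that $g_3$ and $g_4$ contribute $O(\sqrt{N/n})$ to $\Xi_j$ in every $L^p$. The contribution of $g_2$ is
$$\frac2{\sqrt n\,(n-1)}\sum_{i\ne l}q_j(\bar Z_i,\bar Z_l),\qquad q_j(\bar Z_1,\bar Z_2)=Nb_j(\bar Z_1)\,\mathbb E[\theta_1K(Z_1,Z_2)\mid\mathcal F].$$
The kernel $q_j$ is bounded uniformly in $N$ and centred in its second argument. Put $\bar q_j(z)=\mathbb Eq_j(\bar Z_1,z)$. Then $q_j(z,z')-\bar q_j(z')$ is canonical, so (2) yields
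$$\Big\|\Xi_j-2n^{-1/2}\sum_l\bar q_j(\bar Z_l)\Big\|_p\le C_p\sqrt{N/n}.$$

Unless $x'$ lies in the cell of $X_1$, we have $N\,\mathbb E[\theta_1k_0(X_1,x')\mid\bar X_1]=\frac1{12}\partial_1k_0(\bar X_1,x')$. Therefore, uniformly as $N\to\infty$,
$$\bar q_j(x',y')=\mu\chi(y')\int_0^1\sin(j\pi x)\,\partial_1k_0(x,x')\,dx+o(1)=-\frac{\mu\chi(y')\cos(j\pi x')}{j\pi}+o(1).$$
The limiting functions are orthogonal and nonzero. So for each fixed $r$ and all large $N$, (3) applies to the vector $(\bar q_1,\dots,\bar q_r)$. Together with Markov's inequality, it gives, for $\delta\ge n^{-1/2}$,
$$\mathbb P(N^2\mathcal V\le\delta^2)\le C_r\delta^r+C_{r,p}\big(\sqrt{N/n}\big/\delta\big)^p.\tag{17}$$

*Choice of $N$.* We may assume that $|u|$ is large. Choose $\varrho\in(2/3,1/\gamma)$ and $N=\lfloor|u|^\varrho\rfloor$, so that $N/n\le|u|^{\varrho-1/\gamma}$. Choose $\varepsilon>0$ so small that
$$2\varepsilon<1/\gamma-\varrho,\qquad2-2\varrho-2\varepsilon>\max(0,\,4-5\varrho+\varepsilon).$$
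By (16) and (17) with $p$ and $r$ large, outside an event of probability $O(|u|^{-B})$ we have
$$\mathcal V\ge|u|^{-2\varepsilon}N^{-2},\qquad\mathcal M\le|u|^\varepsilon N^{-5}.$$
When these hold, the right side of (14) is at most $\exp(-|u|^c)$ for some $c>0$. ∎

### 5.2 Low frequencies

**Lemma 7.** There are a function $\tilde f$ and a constant $C_0>0$ such that, uniformly in $u$,
$$f_n(u)=f(u)+\tilde f(u)/n+O\big((1+|u|)^{C_0}n^{-3/2}\big).$$

*Proof.* We give a direct version of Götze's method of symmetric weights; see [GNU].

Let $\mathcal C$ be the space of smooth, permutation-invariant functions $\Phi$ of finitely supported real sequences $(t_i)$ with two properties. First, $\partial_i\Phi=0$ wherever $t_i=0$. Second, for each $r$, the supremum $\|\Phi\|_{(r)}$ of all partial derivatives of order at most $r$ is finite. Define
$$S_e\Phi(t_1,t_2,\dots)=\Phi(e,t_1,t_2,\dots),\qquad\mathsf D_k=\frac1{k!}\,\partial_e^kS_e\big|_{e=0}.$$
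These operators preserve $\mathcal C$ and commute. Each $S_e$ is a contraction in every norm, $S_0=1$, and $\mathsf D_1=0$.

Call an operator $E$ of size $O(\delta)$ if $\|E\Phi\|_{(r)}\le C\delta\|\Phi\|_{(r+r_0)}$ for all $r$ and a fixed $r_0$. Taylor's theorem gives
$$S_e=1+e^2\mathsf D_2+e^3\mathsf D_3+e^4\mathsf D_4+O(|e|^5).$$
For commuting contractions $S$ and $H$, Taylor's formula for $\tau\mapsto((1-\tau)H+\tau S)^n$, with integral remainder, gives
$$S^n=\sum_{j<q}\binom njH^{n-j}(S-H)^j+\binom nq\mathsf C\,(S-H)^q,\tag{18}$$
where $\mathsf C$ is a contraction.

Let $e=\pm n^{-1/2}$ and $H=(S_{1/\sqrt{nM}})^M$, for an integer $M\ge1$. Expanding this power around the identity by (18), with $q=3$, gives
$$H=1+e^2\mathsf D_2+\tfrac12e^4\mathsf D_2^2+O(|e|^3M^{-1/2}+e^6).$$
In particular, $S_e-H=O(|e|^3)$ uniformly in $M$.

Put $\Lambda_n\Phi=(S_{1/\sqrt n}^n\Phi)(0)$. By (18) with $q=1$, we have $\Lambda_n\Phi-\Lambda_{nM}\Phi=O(n^{-1/2})$ uniformly in $M$. Comparing $\Lambda_n$ and $\Lambda_{n'}$ with $\Lambda_{nn'}$ shows that $\Lambda\Phi=\lim\Lambda_n\Phi$ exists. Clearly $|\Lambda\Phi|\le\|\Phi\|_{(0)}$.

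For $M\ge n^2$,
$$S_e-H=e^3\mathsf D_3+e^4(\mathsf D_4-\tfrac12\mathsf D_2^2)+O(|e|^5).$$
Apply (18) with $q=3$, noting that $H^{n-1}$ and $H^{n-2}$ equal $H^n+O(e^2)$. Letting $M\to\infty$ gives, for both signs of $e$,
$$(S_e^n\Phi)(0)=\Lambda\big[1+e\mathsf D_3+e^2(\mathsf D_4-\tfrac12\mathsf D_2^2+\tfrac12\mathsf D_3^2)\big]\Phi+O(|e|^3\|\Phi\|_{(r_0)}).\tag{19}$$

Choose $\vartheta\in C_c^\infty(\mathbb R)$ with $\vartheta(1)=1$. For $|e|\le1/2$, put
$$\Phi_e(t)=\vartheta\Big(\sum_it_i^2\Big)\,\mathbb E\exp\Big(iu\sum_{k=2}^4b_k(e)\sum_{i_1<\dots<i_k}t_{i_1}\cdots t_{i_k}\,g_k(Z_{i_1},\dots,Z_{i_k})\Big),$$
$$b_k(e)=\frac{4!}{(4-k)!}\,\frac{e^{k-2}}{\prod_{j=1}^{k-1}(1-je^2)}.$$
Because the $g_k$ are canonical, $\partial_i\Phi_e=0$ at $t_i=0$. By iterating Burkholder's inequality, the weighted sums and their $t$-derivatives are bounded in every $L^p$ when $\sum t_i^2$ is bounded. Hence $\Phi_e\in\mathcal C$ and $\|\partial_e^j\Phi_e\|_{(r)}\le C(1+|u|)^{r+j}$.

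For both signs of $e=\pm n^{-1/2}$, we have $f_n(u)=(S_e^n\Phi_e)(0)$. Expanding $\Phi_e$ in $e$ and applying (19) gives
$$f_n(u)=a_0(u)+ea_1(u)+e^2a_2(u)+O\big((1+|u|)^{C_0}|e|^3\big),$$
with coefficients independent of $e$. Averaging over the two signs removes $a_1$. Letting $n\to\infty$ shows that $a_0=f$. ∎

### 5.3 Inversion

Fix $\varepsilon\in(0,1/4)$. Let $\delta=n^{-3/2+\varepsilon}$ and $n\le n'\le2n$. Lemma 6 with $\gamma=(3-\varepsilon)/2$ gives, for all $u$ and $B$,
$$\big(|f_{n'}(u)|+|f(u)|\big)e^{-\delta^2u^2/2}\le C_B(1+|u|)^{-B}.\tag{20}$$
For $|u|>n^\gamma$, the Gaussian factor alone gives this bound.

Let $\xi$ be an independent standard normal variable. By (20), $T_{n'}+\delta\xi$ has a uniformly bounded density. So $T_{n'}$ puts mass $O(\delta)$ on every interval of length $\delta$, and adding $\delta\xi$ changes its distribution function by $O(\delta)$. The same holds for $Q$.

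Put $G_n(x)=n\{\mathbb P(T_n\le x)-\mathbb P(Q\le x)\}$. Fourier inversion gives
$$\|G_n-G_{n'}\|_\infty\le Cn\delta+\int\big|n(f_n-f)-n'(f_{n'}-f)\big|\,e^{-\delta^2u^2/2}\,\frac{du}{|u|}.$$
We split the integral into three ranges.

- On $|u|\le n^{-2}$, bounded first moments give a contribution $O(1/n)$.
- On $n^{-2}<|u|\le n^{\varepsilon/(2C_0)}$, Lemma 7 gives $O(n^{-1/2+\varepsilon/2}\log n)$.
- On the rest, (20) with $B$ large gives $O(1/n)$.

Hence $\|G_n-G_{n'}\|_\infty=O(n^{-1/2+\varepsilon})$. Summing over dyadic scales shows that $G_n$ converges uniformly, at this rate, to a bounded function $G$. This is the claimed expansion.

Suppose that $G\equiv0$. Then the Kolmogorov distance is $O(n^{-5/4})$. By (2), every moment of $T_n$ is bounded in $n$. Truncating at $n^{1/10}$ then gives $\mathbb ET_n^2-\mathbb EQ^2=o(1/n)$. But orthogonality of the Hoeffding components gives
$$\mathbb ET_n^2\ge n^2\binom n2^{-1}\|K\|_2^2=\frac n{n-1}\,\mathbb EQ^2,$$
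and $\mathbb EQ^2>0$. This contradiction shows that $G\not\equiv0$. ∎
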